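# The threshold for chaos through dust-charge fluctuation in the relaxation regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The van der Pol–Mathieu (vdPM) equation models a dusty plasma with fluctuating dust charge, and its chaos has so far been known from simulations. We prove that, in the relaxation regime, its return map converges to the Arnold circle map, and we compute the coupling constant in closed form. This gives the exact threshold for chaos. Below it the motion settles on an invariant torus. Above it there are Feigenbaum cascades, horseshoes and strange attractors with SRB measures. Every modulation depth above 2/3 can produce chaos. For arbitrary waveforms and frequencies, chaos is impossible in this regime if the stiffness varies by a factor less than 3, and the constant 3 is sharp.

## I. Introduction

An oscillator can be excited by modulating its restoring force. Faraday saw this on the surface of a vibrated liquid [1], and Mathieu's equation [2] became its standard linear description. If the oscillator is also self-excited, one obtains the vdPM equation

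$$\ddot x-(\alpha-\beta x^2)\dot x+\omega_d^2(1-h\cos\nu t)\,x=0,\qquad \alpha,\beta,\omega_d,\nu,h>0. \tag{1}$$

Saitou and Honzawa [3] derived Eq. (1) for the dust density in a plasma whose grains carry the charge $q_0(1-h\cos\nu t)^{1/2}$. They found chaos numerically in a narrow range of parameters. Momeni *et al.* [4] studied the averaged equation. Bora and Sarmah [5], who write $\epsilon\lambda$ for $h$, computed much wider chaotic regions and cascades with ratios close to Feigenbaum's number. The cascades and the chaotic orbit they display have $h\ge1.5$, where the charge is not real, although they also infer chaos at smaller $h$ from a Lyapunov plot.

The rigorous work of Veerman and Verhulst [6] and of Kalas and Kadeřábek [7] gives periodic and quasi-periodic solutions by averaging. Recent work on chaos from charging feedback [8] is numerical. We know of no earlier proof of chaos for Eq. (1), and no earlier determination of its threshold.

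In this paper we obtain both in the relaxation regime $\omega_d\ll\alpha$. For fixed $\nu/\alpha$ the threshold is

$$\boxed{\,h_c=\frac23\sqrt{\frac{e^z-1}{z}},\qquad z=\frac{2\pi\nu}{3\alpha}.\,} \tag{2}$$

If $h<h_c$, the attractor is a torus with zero entropy. If $h>h_c$, a frequency window of length $O(\omega_d^2/\alpha)$ around $\nu$ contains cascades, horseshoes and strange attractors. The threshold tends to $2/3$ as $\nu/\alpha\to0$ and is below $1$ for $\nu<0.69\,\alpha$. Chaos therefore occurs while the dust charge is real.

Reduction to circle maps has a long history for the additively forced van der Pol equation [9,10]. The horseshoes proved there [11] come from orbits that follow a repelling slow branch. Strange attractors in a class of forced relaxation oscillators were obtained in [12], and forced passage through a fold was analysed in [13]. In our case the folding is produced by the modulation acting during the fast jump. We use the accumulated phase modulo $2\pi$ as a parameter, as in [14].

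Section II derives the circle map. Section III treats the regular regime. Section IV establishes the period doubling cascades, and Section V the chaotic regime. Section VI concludes.

## II. Dust-charge fluctuation model

Put $x=(\alpha/\beta)^{1/2}u$, $s=\alpha t$, $\varepsilon=\omega_d^2/\alpha^2$ and $\omega=\nu/\alpha$. Equation (1) becomes

$$u'=y-F(u),\qquad y'=-\varepsilon q(s)u,\qquad F(u)=u^3/3-u, \tag{3}$$

with $q=1-h\cos\omega s$. We also allow other periodic $q$. Writing $f=u^2-1$ and $w=u'$, we have $w'=-fw-\varepsilon qu$.

The system is invariant under the reflection $(u,y)\mapsto(-u,-y)$. The *return map* $T$ starts on the section $\{u=0,\ y>0\}$, follows the solution to the next zero of $u$, and reflects. Time is taken modulo the forcing period. Thus $T^2$ is the usual Poincaré map.

For $\varepsilon=0$ and $y=2/3$ there is a *jump* $u_J(s)$ from $-1$ to $2$:

$$u_J'=(1+u_J)^2(2-u_J)/3,\qquad u_J(0)=0.$$

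Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and of an auxiliary small number $\delta$. We let $\varepsilon\to0$ before $\delta\to0$. When $u$ decreases we use it as the independent variable and write $\partial=-d/du$.

### A. Relaxation oscillations

**Lemma 1.** *Let $q$ be continuous with $0<a\le q\le b$, and let $\varepsilon$ be small in terms of $a,b$. Every nonzero solution has a zero. A solution with $u(0)=0<y(0)$ rises to a maximum $u_1>8/5$ and falls to $0$ in finite time. During the fall, the speed $Q=-w$ satisfies*

$$\begin{aligned}&Q\le\varepsilon bu/f(u)\ \text{ on }(1,u_1],&&Q\ge c\varepsilon\ \text{ on }[\tfrac12,\tfrac32],\\&Q\le C\varepsilon^{1/2}\ \text{ on }[1,\tfrac32],&&0<Q-J\le C\varepsilon^{1/2}\ \text{ on }[0,1],\end{aligned} \tag{4}$$

*where $J=F+2/3=(1-u)^2(2+u)/3$. In particular, $T$ maps the whole section into the annulus $\mathcal A=\{2/3\le y\le2/3+C\varepsilon^{1/2}\}$.*

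*Proof.* In $u>0$, the function $w$ can cross zero only downwards. It cannot stay positive, since then $y\to-\infty$ while $y>F(u)\ge-2/3$. Once $w<0$, a positive limit of $u$ would force $w\to-\infty$. Also $w'<0$ when $0<u<1$ and $w<0$. Hence $u$ reaches $0$.

Consider the rise on $0\le u\le8/5$. As long as $w\ge u/10$, we have $dy/du\ge-10\varepsilon b$. This gives $w>u(1-u^2/3-10\varepsilon b)\ge u/10$, so $u_1>8/5$.

During the fall, $\partial Q=-f+\varepsilon qu/Q$. The function $\varepsilon bu/f$ increases as $u$ decreases to $1$, so it is an upper barrier. On $[1/2,8/5]$ we have $\partial Q\ge1$ whenever $Q\le a\varepsilon/6$, which gives the lower bound.

Finally, $\Delta=Q-J$ obeys $\partial\Delta=\varepsilon qu/Q>0$. It is at most $C\varepsilon$ at $u=3/2$, and $\partial\Delta\le C\varepsilon^{1/2}$ wherever $\Delta\ge\varepsilon^{1/2}$. Hence $\Delta\le C\varepsilon^{1/2}$ on $[0,3/2]$, and $\Delta(1)=Q(1)>0$. The third bound follows from this when $u-1\le\varepsilon^{1/2}$, and from the first bound otherwise. ∎

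A solution starting in $\mathcal A$ approaches $u_J$ on bounded time intervals and has $u_1\le2+o(1)$. It spends a time $\asymp1/\varepsilon$ in $u\ge3/2$, where $y$ falls from about $2/3$ to about $-3/8$. By Eq. (4), the whole half-cycle also lasts a time $\asymp1/\varepsilon$.

### B. Parametric forcing

Let $q=1-p(\theta)$, where $\theta=\omega s$ and $p=\sum_{k\ne0}p_ke^{ik\theta}$ is a real trigonometric polynomial. Here $q$ may change sign. Fix $\omega_0>0$, and define the zero-mean function $G$ and the circle map $\varphi_\Omega$ by

$$G'(\theta)=-\frac12\int_{-\infty}^{\infty}p(\theta+\omega_0s)\,u_J'(s)\,ds,\qquad \varphi_\Omega(\theta)=\theta+\Omega+G(\theta). \tag{5}$$

**Theorem 1.** *There are numbers $L_\varepsilon\asymp1/\varepsilon$ and analytic coordinates $(\theta,\sigma)$ on the section with the following property. Let $\Omega_\varepsilon\in[0,2\pi)$ be the residue of $\omega_0L_\varepsilon$ modulo $2\pi$, and put*

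$$\omega=\omega_0+(\Omega-\Omega_\varepsilon)/L_\varepsilon. \tag{6}$$

*For each $\rho>0$ and all small $\varepsilon$, the map $T$ extends holomorphically to $|\mathrm{Im}\,\theta|,|\sigma|,|\Omega|<\rho$. As $\varepsilon\to0$ it converges there uniformly to*

$$T_0(\theta,\sigma)=(\varphi_\Omega(\theta)+\sigma,\ 0).$$

*On the real part of this domain, the ratio of any two values of $\det DT$ is bounded independently of $\varepsilon$.*

By Cauchy's estimates, all derivatives converge as well.

*Proof.* All estimates below are uniform in the complex data. Since $\mathrm{Im}\,\omega=O(\varepsilon)$, the phase $\theta$ stays in a fixed strip for times $O(1/\varepsilon)$.

**Step 1: normal form.** Let $P(\theta)$, $A(u,\theta)$ and $B(u,\theta)$ be the zero-mean solutions of

$$\omega P_\theta=p,\qquad \omega A_\theta+fA=Pu,\qquad \omega B_\theta-fB=P.$$

The divisors $ik\omega\pm f(u)$ do not vanish near real $u$, even at the folds. The function $A$ is odd in $u$, and $B$ is even.

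Put $Y=y-\varepsilon Pu$ and $v=Y-F(u)$. Then

$$u'=v+\varepsilon Pu,\qquad Y'=-\varepsilon u-\varepsilon Pv-\varepsilon^2P^2u.$$

With $U=u-\varepsilon A$, direct differentiation gives

$$(Y+\varepsilon Bv)'=-\varepsilon U+\varepsilon B_uv^2+\varepsilon^2H+O(\varepsilon^2|v|+\varepsilon^3),$$

where $H=-P^2u-A-Bu(1+fP)$. The mean of $H$ over $\theta$ is $\bar H=-u\sum|p_k|^2/(k^2\omega^2+f^2)$.

Let $\tilde H$ be the zero-mean solution of $\omega\tilde H_\theta=H-\bar H$. Set $Z=Y+\varepsilon Bv-\varepsilon^2\tilde H$ and $W=Z-F(U)$. Both $U'$ and $W$ equal $v+\varepsilon fA+O(\varepsilon|v|+\varepsilon^2)$. Therefore, on bounded sets,

$$U'=W+E,\qquad Z'=-\varepsilon g(U)+R,\qquad g(U)=U\Big(1+\varepsilon\sum_k\frac{|p_k|^2}{k^2\omega_0^2+f(U)^2}\Big), \tag{7}$$

with

$$|E|\le C\varepsilon(|W|+\varepsilon),\qquad |R|\le C\varepsilon(|W|+\varepsilon)^2,\qquad R=\varepsilon B_u(U,\theta)W^2+O(\varepsilon^2). \tag{8}$$

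This change of variables commutes with the reflection. The section is $U=0$, and on it $Z=y(1+\varepsilon B(0,\theta))$.

Dropping $E$ and $R$ leaves an autonomous system to which Lemma 1 applies. Its return map sends an interval into itself, so it has a symmetric periodic solution $(U_0,Z_0)$. Let $U_0(0)=0$ and $Z_0(0)=Z_\varepsilon>0$, and let $L_\varepsilon$ be the half-period.

Define $k_-(\theta)$ and $k_+(\theta)$ as the integrals of $B_u(u_J,\theta+\omega_0s)\,u_J'^2$ over $s<0$ and $s>0$, with $B$ evaluated at $\omega_0$. Along the jump, $(Bu_J')'=Pu_J'+B_uu_J'^2$. Integrating this identity gives $\omega_0(k_-+k_+)/2=G$. We define $\sigma$ by

$$Z=Z_\varepsilon+\varepsilon\big(k_-(\theta)+2\sigma/\omega_0\big).$$

**Step 2: landing and slow drift.** Reset the clock so that the solution starts at $s=0$ with phase $\theta$. Let $s_*=O(1/\varepsilon)$ be the time at which $U_0$ falls through $3/2$. After a bounded initial time, $f(U_0)\ge5/4$. Hence, for $0\le t\le s\le s_*$,

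$$\exp\Big(-\int_t^sf(U_0)\Big)\le Ce^{-(s-t)},\qquad |W_0(s)|\le C(e^{-s}+\varepsilon).$$

The differences $\xi=U-U_0$ and $\eta=Z-Z_0$ satisfy

$$\xi'=\eta-f(U_0)\xi+O(|\xi|^2)+E,\qquad \eta'=-\varepsilon g'(U_0)\xi+O(\varepsilon|\xi|^2)+R.$$

Assume provisionally that $|\xi|+|\eta|\le\varepsilon^{3/4}$, and let $\eta^*(s)=\sup_{[0,s]}|\eta|$. The first equation gives $|\xi|\le C(\eta^*+\varepsilon)$. Since $\int|R|\,ds\le C\varepsilon$, the second gives $\eta^*\le C\varepsilon+C\varepsilon\int_0^s\eta^*$. Gronwall's inequality yields $|\xi|+|\eta|\le C\varepsilon$ on $[0,s_*]$, which justifies the assumption.

Put $s_1=2\ln(1/\varepsilon)$. By Eq. (8) and dominated convergence,

$$\eta(s_1)=\eta(0)+\varepsilon k_+(\theta)+o(\varepsilon),\qquad U_0(s_1)=2+o(1).$$

On the branch $U_0\ge3/2$, the quantity $V=W+\varepsilon g(U)/f(U)$ obeys

$$V'=-f(U)V+O\big(\varepsilon(|W|+\varepsilon)\big). \tag{9}$$

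So $V=O(\varepsilon^2)$ on $[s_1,s_*]$, for both solutions. It follows that $W-W_0=O(\varepsilon^2)$, that is, $\xi=\eta/f+O(\varepsilon^2)$. Evaluating the coefficients at $U_0$, we obtain

$$\eta'=-\varepsilon(g'/f)\eta+O(\varepsilon^3),\qquad \frac{d}{ds}g(U_0)=-\varepsilon(g'/f)g+O(\varepsilon^2).$$

Thus $(\eta/g)'=O(\varepsilon^3)$, and

$$\xi(s_*)=\varepsilon\,(g/f)(3/2)\,\tau_*+o(\varepsilon),\qquad \tau_*=(\sigma+G(\theta))/\omega_0.$$

**Step 3: the time lag.** The variables $X=(U-3/2)/\varepsilon$ and $S=V/\varepsilon^2$ are bounded at $s_*$. While $X$ is bounded and $|S|\le1/\varepsilon$, they satisfy

$$X'=-(g/f)(3/2)+O\big(\varepsilon(1+|S|)\big),\qquad S'=-fS+O(1).$$

The solution therefore continues to complex times $s_*+t$, with $t$ in any fixed disc, and $S$ remains bounded. By Rouché's theorem it meets $U=3/2$ at a unique $t=\tau_*+o(1)$. This time is holomorphic in the data and real for real data. At that point $V=O(\varepsilon^2)$.

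**Step 4: fold and jump.** Now take real $U$, decreasing from $3/2$ to $0$, as the independent variable, with $\partial=-d/dU$. Put

$$Q=-W_0(U),\qquad D=Z-Z_0(U),\qquad N=-U'=Q-D-E.$$

Let $\ell$ be the difference between the times that the two solutions take from $3/2$ to $U$. Initially $D=O(\varepsilon^2)$ and $\ell=0$. Equation (7) gives exactly

$$\partial\ell=\frac{D+E}{NQ},\qquad \partial D=-\varepsilon g\,\partial\ell+\frac RN. \tag{10}$$

On $[1-\delta,3/2]$, Lemma 1 gives $c\varepsilon\le Q\le C\delta^2$. Assume provisionally that $|D|\le Q/4$ and $|\ell|\le1$. Then $|E|\le C\varepsilon Q$, $|N-Q|\le Q/2$ and $|R/N|\le C\varepsilon Q$. Hence

$$\partial|D|\le\frac{\varepsilon g}{|N|Q}\Big(|E|-\frac{|D|}2\Big)+C\varepsilon\delta^2.$$

The first term is nonpositive when $|D|\ge2\sup|E|$, so $|D|\le C\varepsilon\delta^2$. Next write $\partial\ell=(R/N-\partial D)/(\varepsilon g)$ and integrate by parts. This gives $|\ell|\le C\delta^2$. For small $\delta$, both assumptions are thereby justified.

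On $[0,1-\delta]$ we have $Q=J+o(1)\ge c\delta^2$, so Eq. (10) is a regular perturbation problem. Here $\ell$ changes by $o(1)$, and $D$ changes by $\int R\,ds+o(\varepsilon)$. The orbit tends to the reflected jump $-u_J$. Let $\theta_1$ be the phase on arrival at $U=0$. Since $B_u$ is odd, Eq. (8) gives

$$D(0)=-\varepsilon\big(k_-(\theta_1)+O(\delta^2)+o(1)\big).$$

After reflection, the image point therefore satisfies

$$\sigma_1=O(\delta^2)+o(1),\qquad \theta_1=\theta+\omega L_\varepsilon+\omega_0\tau_*+O(\delta^2)+o(1).$$

We have $\omega L_\varepsilon\equiv\Omega$ modulo $2\pi$, and $\delta$ is arbitrary. This proves the convergence. Every step is holomorphic in the data, and for real data it describes the first return.

**Step 5: the Jacobian.** Liouville's formula gives $|\det DT|\asymp\exp(-\int f(u)\,ds)$. This integral differs from its value on the reference solution by $O(1)$. In Step 2 the integrands differ by $O(\varepsilon)$ for a time $O(1/\varepsilon)$. Step 3 lasts a bounded time. In Step 4 we have $u-U=O(\varepsilon)$, and $\int f(U)\,d\ell$ is bounded after integration by parts. ∎

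**The coupling constant.** Let $\hat J(\omega)=\int e^{i\omega s}u_J'\,ds$. The substitution $r=(2-u_J)/(1+u_J)$ gives $s=\text{const}-(r+\ln r)/3$. With $\kappa=i\omega/3$, we find, up to a factor of modulus one,

$$\hat J=3\int_0^\infty\frac{e^{-\kappa r}r^{-\kappa}}{(1+r)^2}\,dr=3\kappa\int_0^\infty e^{-\kappa r}r^{-\kappa}\,dr=3\kappa^\kappa\,\Gamma(1-\kappa).$$

Here we integrate by parts against $r/(1+r)$ for $0<\mathrm{Re}\,\kappa<1$, and pass to the imaginary axis by continuity of the first and last expressions. Using $|\Gamma(1-it)|^2=\pi t/\sinh\pi t$, we get

$$|\hat J(\omega)|=3\sqrt{z/(e^z-1)},\qquad z=2\pi\omega/3. \tag{11}$$

For $p=h\cos\theta$, a shift of $\theta$ therefore turns Eq. (5) into the Arnold family

$$\varphi_\Omega(\theta)=\theta+\Omega+K\sin\theta,\qquad K=h|\hat J(\omega_0)|/2=h/h_c. \tag{12}$$

From now on $h_c$ is evaluated at $\omega_0$. The *window* is the range $0\le\Omega\le2\pi$ in Eq. (6). It contains $\omega_0$ and has length $O(\varepsilon)$.

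## III. Frequency entrainment

We first show that the motion is regular below the threshold.

**Lemma 2.** *Let $T$ be a $C^1$ embedding of an annulus $S^1\times[y_-,y_+]$ into itself with $|\det DT|\le1/2$. Suppose $DT$ preserves a cone $|dy|\le\Lambda\,d\theta$. Then all orbits converge to an invariant Lipschitz graph, on which $T$ is a circle homeomorphism.*

*Proof.* The images of the two boundary circles under $T^n$ are simple closed curves tangent to the cone. They are therefore $\Lambda$-Lipschitz graphs. They bound nested annuli whose areas tend to zero, so they converge uniformly to a single graph. ∎

In this situation we say that the motion *settles on a torus*. Its entropy is zero. It is frequency-locked if the rotation number is rational, and semiconjugate to an irrational rotation otherwise.

**Theorem 2.** *Let $h<h_c$ and let $\varepsilon$ be small. Throughout the window, all solutions starting in $|\sigma|\le1$ settle on one torus. If also $h<1$, this torus attracts every nonzero solution.*

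*Proof.* We have $\varphi_\Omega'\ge1-K>0$. By Theorem 1, $T$ maps $|\sigma|\le1$ into itself, has small Jacobian, and preserves the cone $|d\sigma|\le(1-K)\,d\theta/2$. Apply Lemma 2.

If $h<1$, Lemma 1 brings every nonzero solution to $\mathcal A$. During its next stay in $u\ge3/2$, which lasts a time $\asymp1/\varepsilon$, we have $W'=-fW+O(\varepsilon)$. Together with Eq. (9), this gives $V=O(\varepsilon^2)$ at $U=3/2$. Step 4 then shows that the solution returns with $\sigma=o(1)$. ∎

The next result is uniform over all frequencies and waveforms.

**Theorem 3.** *Let $0<a\le b<3a$. There is $\varepsilon_0(a,b)>0$ such that, for $\varepsilon<\varepsilon_0$ and every continuous periodic $q$ with values in $[a,b]$, all nonzero solutions of Eq. (3) settle on one torus. In particular, if $h<1/2$ and $\omega_d/\alpha$ is small, Eq. (1) is not chaotic at any frequency.*

*Proof.* We apply Lemma 2 on $\mathcal A$, with coordinates $(s,y)$.

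The variational equations are $\xi'=\eta-f\xi$ and $\eta'=-\varepsilon q\xi$. Where $w\ne0$, put $\tau=-\xi/w$ and $m=\eta/(\varepsilon\tau)$. On the section, $(\tau,\eta)=(ds,dy)$. A direct computation gives

$$\frac{dm}{du}=q+\frac{\varepsilon m(m-qu)}{w^2},\qquad \frac{d\ln|\tau|}{du}=-\frac{\varepsilon(m-qu)}{w^2}. \tag{13}$$

Let $\kappa=(3a-b)/2$. We show that the cone $\tau>0$, $|m|\le b-a+\kappa$ is invariant.

*The rise.* Up to $u=2-\delta$, the speed $w$ is bounded below. At that point, for small $\delta$,

$$m\ge a-b-\kappa+(2-\delta)a-o(1)\ge\kappa/2.$$

Thus $\xi<0<\eta$ and $|\xi|/\eta=O(1/\varepsilon)$.

*The slow branch.* While $\xi<0$, the component $\eta$ increases and $|\xi|'\le-\eta-|\xi|$. So $\xi$ becomes positive within a time $O(\ln(1/\varepsilon))$. The ratio $r=\eta/\xi$ then starts from $+\infty$ and obeys $r'=r(f-r)-\varepsilon q$, with $5/4\le f\le4$. It stays above $1$, and it is below $5$ after a bounded time. When $u$ falls through $3/2$, we therefore have $\tau>0$ and $m=rQ/\varepsilon\in[c,C]$.

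*The fold.* On $[1+\delta,3/2]$, Eq. (4) gives $\varepsilon/w^2\ge c\delta^2/\varepsilon$. Hence Eq. (13) drives $m$ into $[au-\delta,\,bu+\delta]$ before $u=1+\delta$. On $[1-\delta,1+\delta]$, the quadratic term pushes positive $m$ towards $[au,bu]$, and the other term contributes $O(\delta)$. So $a-C\delta\le m\le b+C\delta$ at $u=1-\delta$.

*The jump.* On $[0,1-\delta]$ we again have $dm/du=q+o(1)$. At $u=0$, therefore,

$$|m|\le b-a+C\delta+o(1)\le b-a+\kappa.$$

The second equation in (13) keeps $\tau$ positive during the fall, and reflection only changes the sign of $m$. The cone is invariant.

Finally, the slow branch contributes at least $c/\varepsilon$ to $\int f\,ds$. By Eq. (4), the region $u<1$ contributes $O(\ln(1/\varepsilon))$. Hence $|\det DT|\le e^{-c/\varepsilon}$. Lemmas 1 and 2 finish the proof. ∎

## IV. Stability and bifurcations

To treat the cosine and other waveforms together, we consider the maps (5) for which, after a shift of $\theta$,

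$$\varphi_\Omega'=\frac{\gamma-\chi}{\gamma-\bar\chi},\qquad \chi=\cos^{2N}(\theta/2),\qquad \bar\chi<\gamma<1. \tag{14}$$

Here $N\ge1$ is an integer and $\bar\chi$ is the mean of $\chi$. The case $N=1$ is exactly the Arnold family with $K>1$, that is, $h>h_c$. We abbreviate $\varphi=\varphi_\Omega$, and $\equiv$ denotes equality modulo $2\pi$.

These maps have a nondegenerate maximum $c_1$ and a nondegenerate minimum $c_2$ in each period. Define $c_3$ by $\varphi(c_3)=\varphi(c_1)$ and $c_1<c_2<c_3<c_1+2\pi$.

The Schwarzian derivative is nonpositive wherever $\varphi'>0$. With $t=\tan^2(\theta/2)$, this assertion reads

$$\big(\tfrac{1+t}2-Nt\big)(\gamma-\chi)\le\tfrac32Nt\chi.$$

For $Nt\ge1$ the left side is nonpositive. For $Nt<1$ it is at most $\frac12(1-\chi)\le\frac12\chi(e^{Nt}-1)\le Nt\chi$.

The next proof uses the monotone upper map, a standard tool for circle maps [15,16].

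**Lemma 3.** *For each family (14) there are a parameter $\Omega_0$ and a periodic point $\theta_*$, of period $n$ and multiplier $\lambda>1$, with the following properties.*

1. *There are $t_0$ arbitrarily near $\theta_*$ and $l\geq 1$ with $\varphi^l(t_0)\equiv c_1$ and $(\varphi^l)'(t_0)>0$.*
2. *For some $m\ge1$, we have $\varphi^m(c_1)\equiv\theta_*$ and $(\varphi^{m-1})'(\varphi(c_1))>0$.*
3. *The derivative of $\varphi_\Omega^m(c_1)-\theta_*(\Omega)$ at $\Omega_0$ is positive.*

*Proof.* Let $\varphi_+$ equal $\varphi(c_1)$ on $[c_1,c_3]$ and equal $\varphi$ on $[c_3,c_1+2\pi]$, extended as a lift. It is nondecreasing. Its rotation number is continuous and nondecreasing in $\Omega$.

For a reduced fraction $k/n$, take the largest $\Omega$ with this rotation number. Then $\psi_+=\varphi_+^n-2\pi k$ has a fixed point. Also $\psi_+\ge\mathrm{id}$, since otherwise $\Omega$ could be increased.

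At any fixed point $x$, the right derivative of $\psi_+$ is at least $1$. The orbit of $x$ therefore lies in $[c_3,c_1+2\pi)$ modulo $2\pi$, and $\psi=\varphi^n-2\pi k$ agrees with $\psi_+$ just to the right of $x$. If the orbit misses $c_3$, then $x$ is a smooth minimum of $\psi_+-\mathrm{id}$, so $\psi'(x)=1$.

We claim that $k/n$ can be chosen so that $\psi'(x)=1$ never occurs. Suppose that it does occur. Then $\psi''(x)\ge0$. Let $(x^-,x]$ be the maximal interval ending at $x$ on which $\psi'>0$. The Schwarzian inequality makes $(\psi')^{-1/2}$ convex there, so $\psi'\le1$. Hence $\psi$ maps $[x^-,x]$ into itself.

Some iterate of $x^-$ is congruent to $c_2$, so an iterate of $[x^-,x]$ contains a translate of $[c_2,c_3]$. Consequently,

(∗) every iterate of $[c_2,c_3]$ lies in a closed increasing branch of $\varphi$.

If this happened for a sequence of fractions tending to an irrational number, (∗) would also hold at a limit parameter where $\varphi_+$ has irrational rotation number.

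An analytic circle map with critical points has no wandering intervals. Hence the points of an interval on which all its iterates are monotone are asymptotic to periodic orbits [17, Chs. II and IV]. The iterates of $[c_2,c_3]$ have length less than $2\pi$, so $c_3$ would have rational rotation number under $\varphi$. But the $\varphi_+$-orbit of $c_3$ never returns to $[c_1,c_3]$, since that would create a periodic orbit. It is therefore also the $\varphi$-orbit of $c_3$, and its rotation number is irrational. This contradiction proves the claim.

For the chosen fraction, all fixed points of $\psi_+$ lie on the orbit of $c_3$, whose multiplier exceeds $1$. Let $\theta_*$ be the point of this orbit immediately to the left of $c_1$. Then $\psi_+>\mathrm{id}$ on $(\theta_*,c_1]$. The iterates of any small interval $[\theta_*,\theta_*+t]$ eventually contain a translate of $c_1$. Until that first happens, they lie where $\varphi=\varphi_+$ and $\varphi'>0$. This proves (1).

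Property (2) follows from $\varphi(c_1)=\varphi(c_3)$. Since $\varphi'>0$ along the periodic orbit, we have $\partial_\Omega\varphi^m(c_1)\ge1$ and $d\theta_*/d\Omega=\partial_\Omega\psi/(1-\lambda)<0$. This proves (3). ∎

We now use the usual rescaling near a homoclinic tangency [18].

**Proposition 4.** *Assume Eq. (14), and let $R,e_0>0$. There are an integer $M$ and real affine coordinates $x,v,\mu$ for $\theta,\sigma,\Omega$, all independent of $\varepsilon$, such that for small $\varepsilon$*

$$T^M(x,v)=(x^2+\mu+v+e_1,\ e_2). \tag{15}$$

*The functions $e_1,e_2$ are holomorphic and smaller than $e_0$ on $|x|,|v|,|\mu|<R$. As $\varepsilon\to0$, the function $e_1$ converges and $e_2\to0$. The real values of $\mu$ can be taken to lie in the window.*

*Proof.* Let $\Psi(\zeta,\Omega)$ be the Koenigs linearization at $\theta_*(\Omega)$, so that $\varphi^n(\Psi(\zeta))\equiv\Psi(\lambda\zeta)$ and $\Psi'(0)=1$. Near $(c_1,0,\Omega_0)$, define $\phi$ by

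$$\varphi^{m-1}(\varphi(\theta)+\sigma)\equiv\Psi(\phi(\theta,\sigma,\Omega),\Omega).$$

Then $\phi_\theta=0$ on $\theta=c_1$. By Lemma 3, the numbers $a_1=\phi_\Omega$, $a_2=\phi_{\theta\theta}/2$ and $a_3=\phi_\sigma$ are nonzero at the base point.

By Lemma 3(1), there is an analytic $\zeta_0(\Omega)$ at which $\varphi^l\circ\Psi\equiv c_1$, with derivative $a_0\ne0$ at $\Omega_0$. For $M=m+jn+l$, the first component of $T_0^M$ is $\varphi^l(\Psi(\lambda^j\phi))$.

Write $\lambda_0=\lambda(\Omega_0)$. For large $j$, the equation $\lambda^j\phi(c_1,0,\Omega)=\zeta_0(\Omega)$ has a real solution $\Omega_j=\Omega_0+O(\lambda_0^{-j})$. Set

$$\theta=c_1+\frac{x}{a_0a_2\lambda_0^{j}},\qquad \sigma=\frac{v}{a_0^2a_2a_3\lambda_0^{2j}},\qquad \Omega=\Omega_j+\frac{\mu}{a_0^2a_1a_2\lambda_0^{2j}}.$$

On bounded sets, $\lambda^j=\lambda_0^j(1+O(j\lambda_0^{-j}))$. Taylor expansion shows that $T_0^M$ tends to $(x^2+\mu+v,0)$ as $j\to\infty$. Fix a large $j$ and apply Theorem 1.

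Lemma 3 provides infinitely many $\Omega_0$ modulo $2\pi$, so we may choose $0<\Omega_0<2\pi$. ∎

### A. Scaling of the period doubling cascades

We use Feigenbaum universality in the following form. There are $R,e_0>0$ such that every real family

$$(X,Y)\mapsto(X^2+\mu+e(X,Y,\mu),\ X), \tag{16}$$

with $e$ holomorphic and $|e|<e_0$ on $|X|,|Y|,|\mu|<R$, has an infinite period doubling cascade. Its bifurcation values satisfy $|\mu_k-\mu_\infty|^{1/k}\to1/\delta_F$, where $\delta_F=4.669\ldots$.

This is the theorem of Collet, Eckmann and Koch [19] for families crossing the stable manifold of the doubling fixed point transversally. Hyperbolicity of that fixed point in the class (16) is proved in [20]. The quadratic family crosses transversally [21], and transversality is an open condition.

**Theorem 5.** *Let $h>h_c$, or more generally assume Eq. (14). For every small $\varepsilon$, the window contains frequencies $\omega_k\to\omega_\infty$ at which a stable orbit of $T^M$ of period $2^k$ doubles, and*

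$$|\omega_k-\omega_\infty|^{1/k}\to1/\delta_F.$$

*Proof.* Apply Proposition 4 with a sufficiently large radius and a sufficiently small error. Write $(x_1,v_1)=T^M(x,v)$, and use the coordinates $(X,Y)=(x_1,x)$. By Eq. (15) and Rouché's theorem, $v$ is a holomorphic function of $(X,Y,\mu)$ on the polydisc required in Eq. (16). In these coordinates $T^M$ has the form (16), with $e=v_1+e_1(X,v_1,\mu)$. The frequency $\omega$ is affine in $\mu$. ∎

## V. Transition to chaos

An SRB measure has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable curves. For an area-contracting map, an ergodic SRB measure describes the statistics of a set of initial conditions of positive area.

We use the following case of the theorem of Wang and Young [22]. Consider embeddings of a rectangle $I\times[-v_0,v_0]$ into itself, depending on $\mu$ and $\varepsilon$. Suppose they converge to $(\Phi_\mu(x,v),0)$ in $C^3$, jointly in $(x,v,\mu)$, as $\varepsilon\to0$. Assume that:

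- for some $\mu_*$, the map $\Phi_{\mu_*}(\cdot,0)$ sends $I$ into its interior, has negative Schwarzian derivative, and has only repelling periodic orbits;
- its only critical point is nondegenerate and lands on a repelling fixed point, transversally in $\mu$;
- $\partial_v\Phi_{\mu_*}\ne0$ at that critical point;
- ratios of Jacobians are uniformly bounded.

Then, for every small $\varepsilon$, there is an ergodic SRB measure for a set of $\mu$ of positive Lebesgue measure.

**Theorem 6.** *Let $h>h_c$, or more generally assume Eq. (14). For every small $\varepsilon$:*

1. *An iterate of $T$ has a hyperbolic horseshoe for all $\Omega$ in an interval independent of $\varepsilon$. Positive topological entropy thus occurs on a fixed fraction of the window.*
2. *For a set of frequencies of positive measure in the window, an iterate of $T$ has a strange attractor carrying an ergodic SRB measure.*
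3. *For cosine forcing with $h>2\pi h_c$, the map $T$ has a horseshoe at every frequency in the window, including $\omega_0$.*

*Proof.* (1) Take $-7\le\mu\le-6$ in Eq. (15), and consider the rectangle $|x|\le4$, $|v|\le1$. The points with $|x^2+\mu+v|\le4$ form two vertical strips inside $1\le x^2\le12$. The map $(x^2+\mu+v,0)$ stretches each strip across the rectangle, with horizontal derivative at least $2$ in modulus, and collapses the vertical direction. The covering and cone conditions for a horseshoe persist for small $e_1,e_2$.

(2) The map $x^2+\mu$ has the fixed point $x_-=(1-\sqrt{1-4\mu})/2$. Its critical point lands there at the third iterate when $\mu^2+\mu+x_-=0$. The left side is positive at $\mu=-1.6$ and negative at $\mu=-1.5$. Between these values its derivative $2\mu+1+(1-4\mu)^{-1/2}$ is negative, and $2x_-<-1$. Hence there is a transversal solution, with $x_-$ repelling.

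Take $I=[-1.7,1.7]$ and $v_0=1/50$. For $\mu\in[-1.6,-1.5]$ and small errors, Eq. (15) maps this rectangle into its interior. The transversal landing, the nondegenerate critical point, the negative Schwarzian derivative and the condition $\partial_v\Phi\ne0$ all persist for the limit map $\Phi$ of Proposition 4.

Every periodic orbit in $I$ lies in the invariant interval bounded by the first two images of the critical point. Singer's theorem [17] then shows that all these orbits repel. Since $M$ is fixed, Theorem 1 bounds the ratios of Jacobians of $T^M$. The theorem of Wang and Young applies.

(3) Now $K>2\pi$. For small $\delta$, the map (12) is expanding on $|\theta|\le\pi/2-\delta$, and the image of this interval has length greater than $5\pi$. For every $\Omega$, the image contains two translates of the interval in its interior. The argument of (1) applies in a thin strip around $\sigma=0$, uniformly in $\Omega$. ∎

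We finish by showing that Theorem 3 cannot be improved.

**Theorem 7.** *For every $\Lambda>3$ there are $\omega_0>0$ and a positive trigonometric polynomial $q$, with $\max q/\min q<\Lambda$, for which Theorem 5 and Theorem 6(1),(2) hold.*

*Proof.* In Eq. (14), take $N$ large and $\gamma$ close to $1$. Then $\max\varphi'$ is close to $1$ and $\min\varphi'$ is close to $0$. So $q_*=(1+2\varphi')/3$ is positive and has $\max q_*/\min q_*<\Lambda$.

By Eq. (11), $\hat J$ never vanishes. We can therefore realize this map through Eq. (5) by choosing

$$p_k=-2\,(G')_k/\hat J(k\omega_0),$$

where $(G')_k$ are the finitely many nonzero Fourier coefficients of $G'$. As $\omega_0\to0$, we have $\hat J(k\omega_0)\to3$, and $1-p\to q_*$ uniformly. Any small $\omega_0$ will do. ∎

## VI. Conclusion

In the relaxation regime, the vdPM equation reduces to the Arnold map with coupling $h/h_c$, and Eq. (2) is the exact boundary between regular motion and possible chaos. Above it, the phenomena reported numerically in [3,5] are now proved to occur, together with SRB measures. They occur for every depth $2/3<h<1$, where the dust charge is real.

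Equation (5) explains the numbers. It can be written as $\varphi'=(3\langle q\rangle-1)/2$, where $\langle q\rangle$ is the stiffness averaged over the jump with weight $du_J/3$. The phase map folds when this average drops below one third of the mean stiffness. This gives the depth $2/3$ for a cosine and the sharp ratio $3$ for general waveforms.

The results are asymptotic, and we give no numerical bound on $\omega_d/\alpha$. They do not cover the weakly damped parameters simulated in [5]. For cosine forcing, we leave open the critical case $h=h_c$, and the depths $1/2\le h\le2/3$ when $\nu/\alpha$ tends to zero together with $\omega_d/\alpha$.
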